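# The optimal error–randomness tradeoff for adaptive estimation

Claude

*Autonomous unpublished manuscript*

## Abstract

Hoza and Klivans showed that an $n$-coin estimator with values in $\mathbb R^d$ can be run on $k$ adaptively chosen inputs using $n+O(k\log(d+1))$ coins, if its error may grow by a factor $O(d)$. We reduce this factor to $O(d^{1/2+\eta})$ for every fixed $\eta>0$, in polynomial time, with the same coin bound and inverse-polynomial added failure probability. Without a time bound, the optimal factor is $\Theta(\sqrt{d/\log d})$. More generally, we determine the optimal randomness overhead, up to an absolute constant, as a function of $k$, $d$, the error and the failure probability. This answers both open questions of Hoza and Klivans.

## 1. Introduction

Logarithms are base 2, and $\|\cdot\|$ is the $\ell_\infty$ norm.

### The model

We use the model of Hoza and Klivans [HK]. In each of $k$ rounds, an *owner* chooses $f_i:\{0,1\}^n\to\mathbb R^d$ and a hidden point $\mu_i$ such that
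$$\Pr_x[\|f_i(x)-\mu_i\|>\varepsilon]\le\delta.$$
The *steward* evaluates $f_i$ at one point, which the owner does not see, and answers $Y_i\in\mathbb R^d$. The owner's choices may depend on earlier answers.

The steward has *error* $C\varepsilon$ and *failure probability* $\delta'$ if $\Pr[\max_i\|Y_i-\mu_i\|>C\varepsilon]\le\delta'$ for every owner. It *uses $m$ coins* if its randomness is a uniform seed in $\{0,1\}^m$.

Throughout, $0<\gamma\le 1/2$. "Polynomial time" means polynomial in $n,k,d,\log(1/\gamma)$ and the bit length of $\varepsilon$ and of the values received.

### Previous results

The main theorem of [HK] is a polynomial-time steward with error $O(\varepsilon d)$, failure probability $k\delta+\gamma$, and
$$n+O\big(k\log(d+1)+\log k\,\log(1/\gamma)\big)\tag{1}$$
coins. For $2\le b\le d$, they also obtain error $O(\varepsilon b)$ with $k(d/b)\log b$ in place of $k\log(d+1)$. Their lower bound is $n+\Omega(k)-\log(\delta'/\delta)$. They ask:

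* **Q1.** Does failure probability $O(k\delta)$ require $n+\Omega(k\log(d+1))$ coins?
* **Q2.** Can error $O(\varepsilon)$ and failure probability $k\delta+0.1$ be achieved with $n+O(k\log(d+1))$ coins?

Later work studied the deterministic rounding inside this steward. Vander Woude et al. [VDPRV] proved that a deterministic rounding with error $C\varepsilon$ takes at least $\max\{d+1,2^{\Omega(d/C)}\}$ values on some $\varepsilon$-ball. Ghentiyala, Kamath, Kumar and Manurangsi [GKKM] proved nonconstructively that $d^{O(1)}2^{O(d/C)}$ values suffice. Substituting their partition into [HK] gives an inefficient steward with error $O(\varepsilon d/\log d)$ within budget (1). To my knowledge, this is the best previous bound. By [VDPRV], a better deterministic partition cannot improve it.

### New results

**Theorem 1 (nearly quadratic improvement, polynomial time).** Fix $\eta>0$ and $c\ge1$. For all $n,k,\varepsilon,\delta$ and $2\le b\le d$, there is a polynomial-time steward with error $O(\varepsilon b^{1/2+\eta})$, failure probability $k\delta+(kd)^{-c}$, and $n+O(k(d/b)\log b)$ coins. In particular,
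$$\text{error } O(\varepsilon d^{1/2+\eta})\text{ is achievable with } n+O(k\log d)\text{ coins.}$$
For arbitrary $\gamma$, failure probability $k\delta+\gamma$ costs $O(b\log(2k)\log(k/\gamma))$ additional coins. The constants and the polynomial depend only on $\eta$ and $c$.

**Theorem 2 (every $\gamma$, polynomial time).** For every $C\ge2$, there is a polynomial-time steward with error $C\varepsilon$, failure probability $k\delta+\gamma$, and
$$n+O\big(k\log(d+1)+kd/C+\log k\,\log(1/\gamma)\big)$$
coins.

To state the full tradeoff, define
$$\Phi(L)=L+k\log(d+1)+\frac{kd}{C^2}+\min\Big\{kL,\ \sqrt{\frac{kLd}{C}},\ \frac{kd}{C}\Big\}.$$

**Theorem 3 (optimal tradeoff).** Let $C\ge2$.

(a) For all parameters, there is a steward with error $C\varepsilon$, failure probability $k\delta+\gamma$, and $n+O(\Phi(\log(1/\gamma)))$ coins.

(b) Let $k\ge2$, $2k\delta\le\delta'\le1/2$ and $K=\lfloor\delta2^n\rfloor$. Suppose $\log K\ge2+\log(d+1)+d/C$. Then the minimum number of coins for error $C\varepsilon$ and failure probability $\delta'$ is
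$$\log K+\Theta\big(\Phi(\log(1/\delta'))\big).$$

The constants in Theorems 2 and 3 are absolute. Some largeness assumption is needed in (b), because $nk$ coins always suffice.

For $d\ge 2$, the results within budget (1) are as follows. Section 7 proves the optimality statements and answers Q1 (yes) and Q2 (no).

| Source | Error$/\varepsilon$ | Added failure probability | Polynomial time |
|---|---|---|---|
| [HK] | $O(d)$ | any $\gamma$ | yes |
| [HK] with [GKKM] | $O(d/\log d)$ | any $\gamma$ | no |
| Theorem 2 | $O(d/\log d)$, optimal | any $\gamma$ | yes |
| Theorem 1 | $O(d^{1/2+\eta})$ | $(kd)^{-c}$ | yes |
| Theorem 3 | $O(\sqrt{d/\log d})$, optimal | $(kd)^{-c}$ | no |

I do not claim an efficient implementation of Theorem 3. The constants in Theorem 1 grow very quickly as $\eta\to0$.

### Method and credit

We round *randomly*, with few coins, so that the answer lies with high probability in a short list determined by $\mu_i$. The main new ingredients are a recursive rounding scheme with logarithmic seed length (Section 3), a codebook controlling typical and worst-case lists simultaneously (Section 5), and the multi-round adversary (Section 6).

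The following ideas come from earlier work.

* Section 2 adapts the certification trees and the generator of [HK], which builds on [INW].
* The square-root gain from a smooth rounding density is the idea behind spherical cubes [KORW]. That scheme uses exponential time and far more coins than we can afford. See [AK] for its spectral interpretation, [HIKLY, NS] for algorithmic work on tilings, and [CBPV] for a related tradeoff in list-replicable estimation of coin biases.
* Section 3 uses correlated rejection sampling [KT, Hol]. Section 4 uses expander walks to hit product sets, as in [LLSZ]. Section 5 is a weighted form of the random covering argument used in [GKKM].
* The topological and volume arguments in Section 6 adapt one-round arguments from [VDPRV, DPVV, CMY].

## 2. From rounding to stewards

### Standard tools

For every $s\ge 1$ there is a regular multigraph on $\{0,1\}^s$ whose degree is a fixed power of two, whose neighbors are computable in time $\mathrm{poly}(s)$, and whose nontrivial normalized eigenvalues have absolute value at most $\lambda=1/4$. We use two standard properties; see [Vad, Chapter 4].

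* **(E1)** A random edge goes from a set of density $\alpha$ to a set of density $\beta$ with probability $\alpha\beta\pm\lambda\sqrt{\alpha\beta}$. Powering gives any smaller $\lambda$ with edge labels of $O(\log(1/\lambda))$ bits.
* **(E2)** A random walk with $t$ vertices uses $s+O(t)$ coins. Each vertex is uniform, and the walk avoids a given set of density at least $1/2$ with probability at most $(3/4)^t$.

We also use the Chernoff bounds. If $X$ is a sum of independent $[0,1]$-valued variables and $\mathbb EX\le u$, then $\Pr[X\ge xu]\le e^{-u(x\ln x-x+1)}$ for $x\ge1$. In particular, $\Pr[X\ge2u]\le e^{-u/3}$. Also, $\Pr[X\le\mathbb EX/2]\le e^{-\mathbb EX/8}$.

### Rounders

For $a\in\mathbb Z^d$, write $\square_a=a+\{0,1\}^d$. A *rounder of radius $\rho$* is a map $Q:\mathbb Z^d\times\{0,1\}^s\to\mathbb R^d$ with $\|Q(w,r)-w\|\le\rho$ for all $w,r$.

Its *full list* at $a$ is the set of all possible outputs on $\square_a$. It has *short lists* $\mathcal S(a)$ and *miss probability* $p$ if
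$$\Pr_r[Q(w,r)\notin\mathcal S(a)]\le p\qquad\text{for all }a\text{ and all }w\in\square_a.$$

A rounder defines a steward. In round $i$, the steward reads a block $(X_i,r_i)$ of $n+s$ bits and computes
$$w_i=\lfloor f_i(X_i)/(2\varepsilon)\rfloor,\qquad Y_i=2\varepsilon\, Q(w_i,r_i)+\varepsilon\mathbf 1.$$
Call the query *accurate* if $\|f_i(X_i)-\mu_i\|\le\varepsilon$. In that case,
$$\|Y_i-\mu_i\|\le2(\rho+1)\varepsilon\quad\text{and}\quad w_i\in\square_{a_i},\quad\text{where }a_i=\lfloor(\mu_i-\varepsilon\mathbf 1)/(2\varepsilon)\rfloor.\tag{2}$$
A *miss* occurs when the query is accurate but $Q(w_i,r_i)\notin\mathcal S(a_i)$.

With uniform blocks, each use of a rounder misses with probability at most $p$, conditionally on the past. Hence, for $N$ specified uses and an integer $T\ge0$,
$$\Pr[\text{more than }T\text{ misses}]\le\binom N{T+1}p^{T+1}\le\Big(\frac{eNp}{T+1}\Big)^{T+1}.\tag{3}$$

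### Tree tests

A *tree test* of depth $k$ and block length $n'$ is a rooted tree in which each node of depth less than $k$ maps every block in $\{0,1\}^{n'}$ to a child or to an absorbing state "reject".

Fix an owner, who may be assumed deterministic. Fix also a *budget*, meaning a rule that limits the misses. Take as nodes the sequences of rounder outputs that can occur while all queries are accurate and the budget is respected. Each node determines the next $f_i,\mu_i,a_i$. We therefore obtain a tree test that follows the interaction and rejects at the first inaccurate query or budget violation.

If the test does not reject, (2) holds in every round. Under uniform blocks, it rejects with probability at most
$$k\delta+\Pr[\text{budget violated}].\tag{4}$$
Our stewards obtain their blocks from a generator that approximately preserves this probability. The test and the budget are used only in the analysis.

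**Lemma 4.** There are generators that preserve rejection probability to within $\gamma$ for each of the following classes.

(a) Tree tests with at most $S$ nodes. The seed length is $n'+O(\log S+\log(1/\gamma))$.

(b) Tree tests of depth $k=2^J$ in which, for each $0\le j<J$, every node at depth divisible by $2^j$ has at most $2^{B_j}$ descendants $2^j$ levels below it. The seed length is
$$n'+O\Big(\sum_{j<J}\big(B_j+\log(k/\gamma)\big)\Big),$$
and the running time is polynomial in $k$ and the seed length.

*Proof.* (a) There are $2^{O(2^{n'}S\log(2S))}$ such tests. By Hoeffding's inequality and a union bound, a random table of $O(2^{n'}S\log(2S)/\gamma^2)$ inputs works with positive probability.

(b) Let $G_0$ be the identity. Define $G_{j+1}(x,e)=(G_j(x),G_j(x'))$, where $x'$ is neighbor $e$ of $x$ in an expander with $\lambda\le2^{-B_j-1}\gamma/k$.

Let $\zeta_j$ be the largest total variation error of $G_j$ on the state reached after $2^j$ steps, over starting nodes at depth divisible by $2^j$. With independent $x,x'$, the error after $2^{j+1}$ steps would be at most $2\zeta_j$. Any event concerning the final state is a disjoint union of at most $2^{B_j}+1$ rectangles in $(x,x')$, one per middle state. By (E1), $\zeta_{j+1}\le2\zeta_j+\gamma/k$. Since $\zeta_0=0$, we get $\zeta_J\le\gamma$. ∎

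When $k$ is not a power of two, we pad the test with idle levels.

## 3. Polynomial time: proof of Theorem 1

We round recursively. Each rounded point carries a *margin* in $[0,1]$, which must pass through zero before the point can change. We will combine $\ell$ blocks while increasing the Euclidean sensitivity of the margin by only a power of $\log\ell$.

### 3.1 Margin schemes

Fix an integer $q\ge2$. A *margin scheme* in dimension $b$ with *sensitivity* $\Lambda$ consists of maps
$$y_r:\mathbb R^b\to(\tfrac12\mathbb Z)^b,\qquad \psi_r:\mathbb R^b\to[0,1],$$
indexed by a uniform seed $r\in\{0,1\}^s$, with four properties.

* **(M1)** $\|y_r(w)-w\|\le1/2$ for all $r,w$.
* **(M2)** $\psi_r$ is locally Lipschitz, and $y_r$ is locally constant on $\{\psi_r>0\}$.
* **(M3)** $\Pr_r[\psi_r(w)=1]\ge1/2$ for every $w$.
* **(M4)** For all $w,u$ and almost every $\tau\in\mathbb R$,
$$\mathbb E_r\Big|\frac{d}{d\tau}\psi_r(w+\tau u)\Big|^q\le(\Lambda\|u\|_2)^q.$$

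These imply
$$\Pr_r[\psi_r(w)=1\text{ and }y_r(w)\ne y_r(w')]\le(\Lambda\|w-w'\|_2)^q.\tag{5}$$
Indeed, on this event, (M2) forces $\psi_r$ to vanish somewhere on the segment from $w$ to $w'$. Along that segment, $1\le(\int_0^1|\dot\psi_r|)^q\le\int_0^1|\dot\psi_r|^q$. Take expectations and apply (M4).

In dimension one, take $r\in\{0,1\}$. Let $y_r(w)$ be a nearest point of $\mathbb Z+r/2$, and let
$$\psi_r(w)=\min\{1,\,2-4|w-y_r(w)|\}.$$
This is a margin scheme with sensitivity 4.

**Lemma 5 (combining blocks).** For every integer $\ell\ge2$ there is $t=O(\log\ell)$ with the following property. A margin scheme in dimension $b$ with sensitivity $\Lambda$ yields one in dimension $\ell b$ with sensitivity $100q^{3/2}t^{1/q}\Lambda$. The seed grows by $O_\ell(1)$ bits. An evaluation uses $t\ell$ evaluations of the old scheme and $O_{\ell,q}(1)$ rational operations and comparisons on their margins.

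*Proof.* Let $t$ be the least power of two with $(3/4)^t\le1/(8\ell)$. Put $U=t^\ell$, $V=64U$ and $N=3U$.

**Construction.** The new seed has two independent parts:

* an expander walk $r_1,\dots,r_t$ on old seeds;
* $N$ independent *proposals* $(\alpha_j,\theta_j)$, uniform in $[t]^\ell\times\{1/V,2/V,\dots,1\}$.

For $w=(w_1,\dots,w_\ell)$ with $w_i\in\mathbb R^b$, put
$$x_{ih}=\psi_{r_h}(w_i),\qquad \chi=\min_i\big(2\max_hx_{ih}-1\big)_+.$$
Whenever all the sums $Z_i=\sum_hx_{ih}^q$ are positive, define a product distribution $P$ on $[t]^\ell$ and numbers $e_j$ by
$$P(\alpha)=\prod_{i=1}^\ell\frac{x_{i,\alpha(i)}^q}{Z_i},\qquad e_j=16\Big(\frac{P(\alpha_j)}{\theta_j}-1\Big).$$
If $\chi>0$, examine the proposals in order and accept the first index $J$ with $e_J\ge0$. Set
$$y'(w)=\big(y_{r_{\alpha_J(i)}}(w_i)\big)_{i\le\ell},\qquad \psi'(w)=\min\{\chi,|e_1|,\dots,|e_J|\}.$$
If $\chi=0$ or no proposal is accepted, set $y'(w)=(y_{r_1}(w_i))_{i\le\ell}$ and $\psi'(w)=0$. Property (M1) and the resource bounds are immediate.

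**Proof of (M2).** On the open set where $\max_hx_{ih}>1/4$ for every $i$, we have
$$\psi'=\max_{j\le N}\big(\min\{\chi,-e_1,\dots,-e_{j-1},e_j\}\big)_+,$$
which is locally Lipschitz. On the open set where $\max_hx_{ih}<1/2$ for some $i$, we have $\psi'=0$. These two sets cover the space.

Near a point with $\psi'>0$, the index $J$ is constant. There $P(\alpha_J)>0$, so each selected old margin is positive. Hence $y'$ is locally constant.

**Proof of (M3).** By (E2), $\chi=1$ with probability at least $7/8$.

Fix any walk with $\chi>0$. A proposal satisfies $e_j\ge0$ with probability at least $(1-U/V)/U=63/(64U)$. Consequently,
$$\mathbb E[\text{number of proposals examined}]\le64U/63,\tag{6}$$
and the probability that none is accepted is at most $e^{-189/64}<1/8$.

Call proposal $j$ *close* if $|e_j|<1$. Equivalently,
$$\tfrac{16}{17}P(\alpha_j)<\theta_j<\tfrac{16}{15}P(\alpha_j).\tag{7}$$
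This has probability at most $\frac1U(\frac{32}{255}+\frac1{64})$. Whether proposal $j$ is examined depends only on earlier proposals. By (6), the probability that some examined proposal is close is at most $\frac{64}{63}(\frac{32}{255}+\frac1{64})<\frac14$. Therefore $\Pr[\psi'<1]\le\frac18+\frac18+\frac14=\frac12$.

**Proof of (M4).** Fix a line with direction $u=(u_1,\dots,u_\ell)$, and let dots denote derivatives along it. There are finitely many seeds. So at almost every point of the line, all the functions $x_{ih},\chi,\psi'$ are differentiable for all seeds, and the old (M4) holds in every block. Fix such a point and a walk. Put
$$A_i=\Big(\sum_h|\dot x_{ih}|^q\Big)^{1/q},\qquad A=\Big(\sum_iA_i^2\Big)^{1/2}.$$
We claim that
$$\big(\mathbb E_{\text{proposals}}|\dot\psi'|^q\big)^{1/q}\le100q^{3/2}A.\tag{8}$$

If $\psi'\in\{0,1\}$, then $\dot\psi'=0$. We may therefore assume $\chi>0$, which gives $Z_i\ge2^{-q}$ for all $i$. On the support of $P$, define
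$$S(\alpha)=\frac{\dot P(\alpha)}{P(\alpha)},\qquad \xi_i(\alpha)=\frac{q\,\dot x_{i,\alpha(i)}}{x_{i,\alpha(i)}}.$$
Under $P$, the $\xi_i$ are independent and $\mathbb E\xi_i=\dot Z_i/Z_i$. Thus $S=\sum_i(\xi_i-\mathbb E\xi_i)$. Moreover,
$$\mathbb E_P|\xi_i|^q\le q^qA_i^q/Z_i\le(2qA_i)^q.$$
Symmetrization, followed by Khintchine's and Minkowski's inequalities, gives the standard bound for independent sums:
$$\|S\|_{L^q(P)}\le2\sqrt q\,\Big(\sum_i\|\xi_i\|_{L^q(P)}^2\Big)^{1/2}\le4q^{3/2}A.\tag{9}$$

If $0<\psi'<1$, its derivative equals that of a term attaining the minimum in its definition. For the term $\chi$, we have $|\dot\chi|\le2\max_{i,h}|\dot x_{ih}|\le2A$. If $|e_j|$ attains the minimum, then proposal $j$ is examined and close, and $|\dot e_j|\le17|S(\alpha_j)|$. Hence
$$|\dot\psi'|^q\le(2A)^q+17^q\sum_{j\text{ examined and close}}|S(\alpha_j)|^q.$$
Given $\alpha_j$, event (7) has probability at most $\frac{16}{15}P(\alpha_j)$. By (6), the expectation of the last sum is at most
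$$\frac{64U}{63}\cdot\frac1U\sum_{\alpha:\,P(\alpha)>0}\frac{16}{15}P(\alpha)|S(\alpha)|^q\le2\|S\|_{L^q(P)}^q.$$
By (9), the left side of (8) is at most $(2+68\sqrt2\,q^{3/2})A$. This proves (8).

Finally, average over the walk. Each $r_h$ is uniform, so $\|A_i\|_{L^q}\le t^{1/q}\Lambda\|u_i\|_2$. Minkowski's inequality in $L^{q/2}$, which needs no independence, gives
$$\|A\|_{L^q}\le\Big(\sum_i\|A_i\|_{L^q}^2\Big)^{1/2}\le t^{1/q}\Lambda\|u\|_2.$$
Together with (8), this proves (M4). ∎

### 3.2 The rounder

**Lemma 6.** Fix $\eta>0$ and $c'\ge1$. In every dimension $b\ge2$, there is a polynomial-time rounder with radius $O(b^{1/2+\eta})$ that uses $O(\log b)$ coins. Its short lists have size $b^{O(1)}$, its miss probability is $b^{-c'}$, and its full lists have size at most $5^b$.

*Proof.* Put $T=\lceil3\log(2b^{c'})\rceil$. Choose a constant $q$ such that $Tb^{-\eta q/2}\le b^{-c'}/2$ for all $b\ge2$. Then choose a constant $\ell$ so large that $100q^{3/2}t^{1/q}\le\ell^{\eta/2}$.

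Apply Lemma 5 to the one-dimensional scheme $H=\lceil\log_\ell b\rceil$ times, padding inputs with zeros. The resulting scheme has seed length $O(\log b)$ and sensitivity $\Lambda=4(\ell b)^{\eta/2}$. An evaluation makes $O((t\ell)^H)=b^{O(1)}$ recursive calls. Bit lengths grow by at most a constant factor per level, so exact evaluation on rational inputs takes polynomial time.

Choose an integer $\Gamma$ between $\Lambda b^{1/2+\eta/2}$ and twice this value. On input $w$, draw a walk $r_1,\dots,r_T$ on the scheme's seeds. Let $r$ be its first vertex with $\psi_r(w/\Gamma)=1$, or $r_1$ if there is none. Output $\Gamma y_r(w/\Gamma)$.

The radius is $\Gamma/2=O(b^{1/2+\eta})$. On $\square_a$, each coordinate of $y_r(w/\Gamma)$ lies in $\frac12\mathbb Z$ and in a fixed interval of length at most 2. This bounds the full list by $5^b$.

Let $\mathcal S(a)=\{\Gamma y_r(a/\Gamma):r\text{ a seed}\}$, which has size $b^{O(1)}$. For $w\in\square_a$, we have $\Lambda\|w-a\|_2/\Gamma\le b^{-\eta/2}$. By (E2), (5) and a union bound over the walk, the miss probability is at most
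$$(3/4)^T+Tb^{-\eta q/2}\le b^{-c'}.\qquad∎$$

### 3.3 The steward

Split the coordinates into $g=\lceil d/b\rceil$ groups of size $b$, padding if necessary. Apply Lemma 6 to each group with separate coins and $c'=3c+4$. Count misses separately for each group. The block length is $n+O(g\log b)$, and (2) gives the claimed error. The miss probability $p=b^{-c'}$ satisfies $ebp\le1/2$.

**Arbitrary $\gamma$.** In each aligned interval of $2^j$ rounds, allow at most
$$T_j=\lfloor2^jg/b+\log(8k/\gamma)\rfloor$$
misses. By (3), a given interval violates this budget with probability at most $2^{-(T_j+1)}\le\gamma/(8k)$. There are fewer than $4k$ intervals, so the budget is violated with probability at most $\gamma/2$.

The outputs within an interval are specified by the locations of the misses, a short-list index for each non-miss, and a full-list index for each miss. Lemma 4(b) therefore applies with $B_j=O(2^jg\log b+bT_j)$. Use it with error $\gamma/2$. By (4), the failure probability is at most $k\delta+\gamma$. The number of coins is
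$$n+O\big(kg\log b+b\log(2k)\log(k/\gamma)\big).\tag{10}$$

**The case $\gamma=(kd)^{-c}$.** If $kd\ge b^3$, the last term in (10) is
$$O((kd)^{1/3}\log^2(kd))=O((kd)^{2/3})=O(kg).$$

If $kd<b^3$, allow no misses. This budget is violated with probability at most $kgp\le b^{-3c-1}\le\gamma/2$. Lemma 4(b) now gives $n+O(kg\log b+\log(2k)\log(kd))$ coins. The last term is $O(k\log d)=O(kg\log b)$, because $d\le gb\le b^g$.

This proves Theorem 1. ∎

## 4. Every failure probability: proof of Theorem 2

It suffices to give a polynomial-time deterministic rounder with radius at most $C/2-1$ and full lists of size $2^{O(\log(d+1)+d/C)}$. We then use the full lists as short lists, so there are no misses. The theorem follows from (2), (4) and Lemma 4(b), with $B_j=O(2^j(\log(d+1)+d/C))$ and $\log^2k=O(k)$.

If $C<5$, use the identity map.

Otherwise, let $W\ge4$ be the largest power of two not exceeding $\min\{C-1,8d\}$. Split the coordinates into $g=\lceil4d/W\rceil$ groups of size at most $W/4$. Given $w$, call a shift $r\in\{0,\dots,W-1\}$ *safe* for a group if $w_j+r\not\equiv0\pmod W$ for every coordinate $j$ in it. At least $3/4$ of the shifts are safe for each group.

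Place a constant-degree expander on the shifts. By (E1), every set of density at least $1/2$ has a neighborhood of density at least $3/4$. Consider walks $r_1,\dots,r_i$ in which each $r_h$ is safe for group $h$. By induction on $i$, their endpoints have density at least $1/2$. So such a walk exists for $i=g$, and dynamic programming finds one in time $\mathrm{poly}(d)$.

For coordinate $j$ in group $i$, output
$$W\Big\lfloor\frac{w_j+r_i}{W}\Big\rfloor-r_i+\frac{W-1}2.$$
The radius is $(W-1)/2\le C/2-1$. If $w\in\square_a$, safety implies that replacing $w_j$ by $a_j$ does not change the floor. Thus $a$ and the walk determine the output. There are only $W\cdot2^{O(g)}=2^{O(\log(d+1)+d/C)}$ walks. ∎

## 5. The optimal upper bound

**Lemma 7.** Let $1\le R\le d$ be an integer, and let $s\ge\log(d+1)+d/R^2$. There is a rounder of radius $R-1$ that uses $O(s)$ coins, with short lists of size $2^{O(s)}$, miss probability $p=2^{-s}/(ed)$, and full lists of size $2^{O(s+d/R)}$.

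*Proof.* Define probability distributions on $\mathbb Z$ by
$$\phi_0(x)=(R-|x|)_+^2/Z,\qquad\phi_1(x)=\phi_0(x-1),\qquad Z=(2R^3+R)/3.$$
Put $\bar\phi=(\phi_0+\phi_1)/2$ and $\phi^+=\max\{\phi_0,\phi_1\}$. Then
$$\sum\phi^+=1+\phi_0(0)\le1+\frac{2}{R}.$$
For $i\in\{0,1\}$, summing over the support of $\bar\phi$ gives
$$\sum\frac{\phi_i^2}{\bar\phi}=1+\sum\frac{(\phi_0-\phi_1)^2}{2(\phi_0+\phi_1)}\le1+\sum\big(\sqrt{\phi_0}-\sqrt{\phi_1}\big)^2=1+\frac{2R}Z\le1+\frac3{R^2}.$$

For $w\in\square_a$, define functions on $\mathbb Z^d$ by
$$P_w(y)=\prod_j\phi_0(y_j-w_j),\qquad \bar P_a(y)=\prod_j\bar\phi(y_j-a_j),\qquad P_a^+(y)=\prod_j\phi^+(y_j-a_j).$$
Then $P_w\le P_a^+$, $\sum P_a^+\le e^{2d/R}$, and $\mathbb E_{y\sim P_w}[P_w(y)/\bar P_a(y)]\le e^{3d/R^2}$. Put
$$\Lambda=8e^{3d/R^2}/p,\qquad E_{a,w}=\{y:P_w(y)>\Lambda\bar P_a(y)\}.$$
Markov's inequality gives $P_w(E_{a,w})\le p/8$.

We now sparsify all these functions using common thresholds. Choose independent uniform $\theta_y\in[0,1)$ for $y\in(\mathbb Z/2R\mathbb Z)^d$, and extend them periodically. Let $N$ be an integer fixed below. For a function $G\ge0$, let $[G]$ be the multiset containing $y$ with multiplicity $\lfloor NG(y)+\theta_y\rfloor$. This operation is monotone in $G$.

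All functions associated with $(a,w)$ are supported in $a+\{-R+1,\dots,R\}^d$, where the thresholds are independent. Thus $|[G]|$ is a sum of independent $[0,1]$-valued variables, some of them constant, with mean $N\sum G$. By Chernoff, each of the following five inequalities fails with probability at most $e^{-Np/24}$:
$$\frac N2\le|[P_w]|\le2N,\qquad|[P_w\mathbf 1_{E_{a,w}}]|\le\frac{Np}4,$$
$$|[\Lambda\bar P_a]|\le2N\Lambda,\qquad|[P_a^+]|\le2Ne^{2d/R}.$$
Up to periodicity, there are $(4R)^d$ pairs $(a,w)$. So for some $N=O(d\log(4R)/p)=2^{O(s)}$, we can fix thresholds satisfying all the inequalities.

On input $w$, draw a uniform integer of $\lceil\log(2N)\rceil$ bits, reduce it modulo $|[P_w]|$, and output the corresponding element of $[P_w]$. The radius is $R-1$, and the full list is contained in $[P_a^+]$.

Let $\mathcal S(a)$ be the support of $[\Lambda\bar P_a]$. By monotonicity, an output outside $\mathcal S(a)$ must belong to $E_{a,w}$. Each copy in $[P_w]$ is selected with probability at most $2/|[P_w]|\le4/N$. Hence the miss probability is at most $(Np/4)(4/N)=p$. ∎

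### Proof of Theorem 3(a)

Put
$$R=\min\{\lfloor C/2\rfloor,d\},\qquad D=d/R,\qquad h=\log(d+1)+d/R^2,\qquad L=\log(1/\gamma).$$
Use Lemma 7 with some $s\ge h$. By (2), the error is at most $2R\varepsilon\le C\varepsilon$.

Allow a total of $T=\lfloor\max\{k/d,(L+1)/s\}\rfloor$ misses. By (3), this budget is violated with probability at most
$$(edp)^{T+1}=2^{-s(T+1)}\le\gamma/2.$$
The tree test has $2^{O(ks+D\min\{T,k\})}$ nodes. Lemma 4(a), with error $\gamma/2$, gives failure probability $k\delta+\gamma$ using
$$n+O\big(L+ks+D\min\{T,k\}\big)$$
coins. Since $D\le d$, three choices of $s$ give the following bounds on $ks+D\min\{T,k\}$:

* $s=h+L+1$ gives $T\le k/d$, and the bound $O(kh+kL)$;
* $s=h+\sqrt{LD/k}$ gives $O(kh+\sqrt{kLD})$;
* $s=h$ gives $O(kh+kD)$.

If $R=d$, the third choice gives $O(k\log(d+1))$. Otherwise $R=\Theta(C)$, and the best choice gives $O(\Phi(L))$. ∎

### The upper bound in Theorem 3(b)

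We first shrink the query domain. Let $\delta_0=K/2^n$ and $\alpha=3\delta'/(4k)$, so $\alpha\ge\frac32\delta_0$. Choose a uniformly random map $\iota:\{0,1\}^{n'}\to\{0,1\}^n$.

By Chernoff, a fixed set of size $K$ has preimage density greater than $\alpha$ with probability at most
$$\exp\big(-\Omega(2^{n'}\alpha\ln(e\alpha/\delta_0))\big).$$
There are at most $\exp(K\ln(e/\delta_0))$ such sets, and
$$\ln(e/\delta_0)\le\big(1+\ln(1/\alpha)\big)\ln(e\alpha/\delta_0)\le\alpha^{-1}\ln(e\alpha/\delta_0).$$
Thus some $\iota$ with $2^{n'}=O(K/\alpha^2)$ works for all these sets at once.

Each $f_i$ is inaccurate on at most $K$ points, so $f_i\circ\iota$ is inaccurate with probability at most $\alpha$. Apply part (a) to these functions with $\gamma=\delta'/4$. The failure probability is $k\alpha+\gamma=\delta'$. Since $n'\le\log K+O(\log(k/\delta'))$, the coin bound follows. ∎

## 6. The lower bound

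Scale so that $\varepsilon=1$. Fix an $m$-coin steward with error $C\ge2$ and failure probability $\delta'\le1/2$. For now, assume only that $k\ge2$ and $4\le K=\lfloor\delta2^n\rfloor\le2^n$. Put $M=\lfloor2C+3\rfloor$ and $L=\log(1/\delta')$.

A *position* is a nonempty set $\mathcal Z$ of seeds that have produced the same transcript so far. A *move* is a legal choice of the next $(f,\mu)$. For each move below, we partition $\mathcal Z$ into seeds known to fail in this round and *classes* $\mathcal Z_y$, where all seeds in $\mathcal Z_y$ answer $y$. We say that the move

* *$\kappa$-splits* if $\sum_y|\mathcal Z_y|^2\le\kappa|\mathcal Z|^2$;
* *$(\pi,\kappa')$-isolates* if the classes of size at most $\kappa'|\mathcal Z|$ together contain at least $\pi|\mathcal Z|$ seeds.

### 6.1 One round

**Lemma 8.** In every position, the following hold.

(i) Some move makes at least $\min\{K,|\mathcal Z|\}$ seeds fail.

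(ii) Some move $\kappa_0$-splits, where
$$\kappa_0=\frac1K+\min\Big\{\frac1{d+1},\,e^{-d/(8M^2)}\Big\}.$$

(iii) For every $\sigma\in(0,1)$, either some move $(\sigma+1/K)$-splits, or some move $(\sigma/2,\kappa')$-isolates, where
$$\kappa'=\frac2\sigma\Big(\frac1K+2^{-d/(2M)}\Big).$$

*Proof.* Each $z\in\mathcal Z$ determines the next query $x_z$ and the answer $Q_z(w)$ given on receiving the value $w$. Let $H$ consist of the $K$ most popular queries, and put $\mathcal Z'=\{z\in\mathcal Z:x_z\notin H\}$. Every query outside $H$ is used by at most $|\mathcal Z|/K$ seeds.

Let $A=8M^2$. Choose an integer translate $B$ of $\{0,\dots,A\}^d$ at distance greater than $C+1$ from all the finitely many points $Q_z(0)$.

All our moves have the following form. Choose a distribution $\nu$ on some nonempty set $\square_a\cap B$. Set $\mu=a$, set $f=0$ on $H$, and draw every other value of $f$ independently from $\nu$. Every resulting $f$ is legal. Every seed querying $H$ fails, which proves (i).

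Put $z\in\mathcal Z'$ in class $\mathcal Z_y$ if it answers $y$ and $\|y-f(x_z)\|\le C+1$. All seeds outside the classes fail. Define
$$g_y(w)=\frac{|\{z\in\mathcal Z':Q_z(w)=y\}|}{|\mathcal Z|}\quad\text{if }w\in B\text{ and }\|w-y\|\le C+1,$$
and $g_y(w)=0$ otherwise. Only finitely many $g_y$ are nonzero, and $\sum_yg_y\le1$. Each $g_y$ is supported in a cube with at most $M$ integers per side. Write $\nu(g)=\mathbb E_{w\sim\nu}\,g(w)$.

Values of $f$ at different queries are independent. So for every $z\in\mathcal Z'$ and every $y$,
$$\mathbb E_f\Big[\frac{|\mathcal Z_y|}{|\mathcal Z|}\ \Big|\ f(x_z)\Big]\le\frac1K+\nu(g_y).\tag{11}$$
Membership of $z$ in $\mathcal Z_y$ is determined by $f(x_z)$. Summing (11) over seeds and their classes gives
$$\mathbb E_f\sum_y\frac{|\mathcal Z_y|^2}{|\mathcal Z|^2}\le\frac1K+\sum_y\nu(g_y)^2.\tag{12}$$
It remains to choose $\nu$ and then fix $f$ by averaging.

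**Part (ii), first bound.** For $\xi$ in the solid cube spanned by $B$, let $\nu_\xi$ be the distribution obtained by rounding each coordinate independently and unbiasedly to an adjacent integer. The functions $G_y(\xi)=\nu_\xi(g_y)$ are continuous and sum to at most 1. Each has support of diameter at most $2C+4<A$.

Lebesgue's covering theorem states that if finitely many closed sets cover a $d$-cube and none meets two opposite faces, then some point belongs to $d+1$ of them.

Let $v=\min_\xi\max_yG_y(\xi)$. If $v>1/(d+1)$, applying the theorem to the sets $\{G_y\ge v\}$ contradicts $\sum_yG_y\le1$. So some $\xi$ has $\sum_yG_y(\xi)^2\le1/(d+1)$. Use $\nu_\xi$ in (12).

**Part (ii), second bound.** Suppose $g:\mathbb Z\to\mathbb R$ is supported on $M$ consecutive integers. Each value is a sum of at most $M$ increments. By Cauchy–Schwarz, $\|g\|_2^2\le M^2\sum_x(g(x+1)-g(x))^2$. Therefore
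$$\sum_x\Big(\frac{g(x)+g(x+1)}2\Big)^2=\|g\|_2^2-\frac14\sum_x(g(x+1)-g(x))^2\le\Big(1-\frac1{4M^2}\Big)\|g\|_2^2.$$
Let $\nu^a$ be uniform on $\square_a$. Applying this inequality in each coordinate in turn gives
$$\sum_{a\in\mathbb Z^d}\sum_y\nu^a(g_y)^2\le e^{-d/(4M^2)}\sum_y\|g_y\|_2^2\le e^{-d/(4M^2)}(A+1)^d.$$
There are $A^d$ cells $\square_a\subseteq B$. Since $(1+1/A)^d\le e^{d/(8M^2)}$, one of them has $\sum_y\nu^a(g_y)^2\le e^{-d/(8M^2)}$. Use $\nu^a$ in (12).

**Part (iii).** If some $w\in B$ has $g_y(w)\le\sigma$ for all $y$, use the point mass at $w$ in (12).

Otherwise, color each $w\in B$ by some $y$ with $g_y(w)>\sigma$. Each color class $S$ lies in a cube with $M$ integers per side. Hence
$$|S-\{0,1\}^d|\ge(1+1/M)^d|S|.$$
To see this, enlarge $S$ one coordinate at a time. Each nonempty line in the current direction has at most $M$ points and gains at least one.

The set $S-\{0,1\}^d$ indexes the cells meeting $S$, and exactly $(A+2)^d$ cells meet $B$. Summing over colors shows that some cell contains
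$$\Gamma\ge\Big(\big(1+\tfrac1M\big)\frac{A+1}{A+2}\Big)^d\ge\big(1+\tfrac1{2M}\big)^d\ge2^{d/(2M)}$$
points $w_1,\dots,w_\Gamma$ with distinct colors $y_1,\dots,y_\Gamma$. Let $\nu$ be uniform on these points.

Call $z\in\mathcal Z'$ *marked* if $f(x_z)=w_i$ and $Q_z(w_i)=y_i$ for some $i$. For random $f$ and uniform $z\in\mathcal Z$,
$$\Pr[z\text{ is marked}]=\frac1\Gamma\sum_ig_{y_i}(w_i)>\sigma.$$
Let $X$ be the size of the class of $z$ divided by $|\mathcal Z|$ if $z$ is marked, and let $X=0$ otherwise. By (11) and the distinctness of the $y_i$,
$$\mathbb EX\le\frac1\Gamma\sum_ig_{y_i}(w_i)\Big(\frac1K+\nu(g_{y_i})\Big)\le\frac1K+\frac1\Gamma.$$
Markov's inequality gives $\Pr[X>\kappa']\le\sigma/2$. So with probability at least $\sigma/2$, the seed is marked and its class has size at most $\kappa'|\mathcal Z|$. Some fixed $f$ achieves this. ∎

### 6.2 Many rounds

**Lemma 9.** Let $0<\kappa'\le\kappa\le1$ and $0<\pi,\beta\le1$. Suppose every position has a move that $\kappa$-splits or $(\pi,\kappa')$-isolates. For integers $j,t\ge0$, put
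$$\theta_{j,t}=\max\{\kappa^j,(\kappa')^t\},\qquad\Psi_{j,t}(x)=\pi^t\beta x\Big(1-\frac{\beta\,\theta_{j,t}\,x}{4K}\Big).$$
From any position $\mathcal Z$ with $j+1$ rounds left, the owner can make at least $\Psi_{j,t}(|\mathcal Z|)$ of its seeds fail.

*Proof.* We induct on $j$, and may assume $\Psi_{j,t}(|\mathcal Z|)>0$. If $j=0$ or $t=0$, then $\theta_{j,t}=1$. The claim follows from Lemma 8(i), since $u-u^2/(4K)\le\min\{u,K\}$.

Otherwise, play the assumed move. Different classes produce different transcripts, so the owner can use a separate inductive strategy for each.

If the move splits, use parameters $(j-1,t)$ in every class. Including the seeds that have just failed, the number of failures is at least
$$\pi^t\beta\Big(|\mathcal Z|-\frac{\beta\theta_{j-1,t}}{4K}\sum_y|\mathcal Z_y|^2\Big)\ge\Psi_{j,t}(|\mathcal Z|),$$
because $\kappa\theta_{j-1,t}\le\theta_{j,t}$.

If the move isolates, use parameters $(j-1,t-1)$ in the small classes. Since $\kappa'\theta_{j-1,t-1}\le\theta_{j,t}$, each small class contributes at least
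$$\pi^{t-1}\beta|\mathcal Z_y|\Big(1-\frac{\beta\theta_{j,t}|\mathcal Z|}{4K}\Big)$$
failures. These classes have total size at least $\pi|\mathcal Z|$. ∎

Apply Lemma 9 to all $2^m$ seeds with $j=k-1$. At most $\delta'2^m$ seeds can fail. Rearranging, we find that if $\pi^t\beta\ge2\delta'$, then
$$2^m\ge\frac{2K}{\beta\,\theta_{k-1,t}}.\tag{13}$$

### 6.3 The lower bound in Theorem 3(b)

First use Lemma 8(ii), with $\kappa=\kappa'=\kappa_0$, $\pi=1$, $t=k-1$ and $\beta=2\delta'$. Then (13) gives
$$m\ge\log K+L+(k-1)\log(1/\kappa_0).\tag{14}$$
We have $\kappa_0\le3/4$, and $\kappa_0$ is at most twice the larger of its two summands. Hence
$$\log(1/\kappa_0)=\Omega\big(\min\{\log K,\ \log(d+1)+d/C^2\}\big).\tag{15}$$
Under the theorem's hypothesis on $K$, this accounts for the first three terms of $\Phi(L)$.

For the last term, put
$$D=\min\{\log K,\ d/(2M)\},\qquad s=\tfrac14\min\{L,\ D,\ \sqrt{LD/k}\}.$$
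The hypothesis gives $D=\Theta(d/C)$, so the last term of $\Phi(L)$ is $\Theta(ks)$. If $s<2$, it is already covered by (14).

Suppose $s\ge2$, and apply Lemma 8(iii) with $\sigma=2^{-s}$. Since $s\le D/4$,
$$\sigma+\frac1K\le2^{-s/2},\qquad\frac\sigma2\ge2^{-2s},\qquad\frac2\sigma\Big(\frac1K+2^{-d/(2M)}\Big)\le2^{s+2-D}\le2^{-D/2}.$$
So Lemma 9 applies with $\kappa=2^{-s/2}$, $\pi=2^{-2s}$ and $\kappa'=2^{-D/2}$.

Take $\beta=1$ and $t=\lfloor L/(4s)\rfloor\ge L/(8s)$. Since $L\ge8$, we have $\pi^t\ge2^{-L/2}\ge2\delta'$. Also $tD\ge LD/(8s)\ge2ks$, so $\theta_{k-1,t}=\kappa^{k-1}$. By (13),
$$m\ge\log K+(k-1)s/2.$$
Averaging this with (14) gives $m\ge\log K+\Omega(\Phi(L))$. This completes the proof of Theorem 3. ∎

## 7. Consequences

**Q1 has a positive answer.** Suppose $k\ge2$, $K\ge\max\{4,d+1\}$ and $\delta'\le1/2$. For any finite error, (14) and (15) give
$$m\ge n-1-\log(\delta'/\delta)+\Omega(k\log(d+1)).$$
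When $\delta'=O(k\delta)$, this is $n+\Omega(k\log(d+1))-O(1)$.

**Q2 has a negative answer.** Take $k\ge2$, $\delta=0.1/k$, $\delta'=0.2$ and $n$ large. Theorem 3(b) gives
$$m\ge n-O(\log k)+\Omega(kd/C^2).$$
So a steward using $n+O(k\log(d+1))$ coins must have $C=\Omega(\sqrt{d/\log(d+1)})$. In particular, the exponent $1/2$ in Theorem 1 cannot be lowered.

**This error is achievable.** Let $d\ge2$, $\gamma=(kd)^{-c}$ and $C=2\sqrt{d/\log(d+1)}$. For $L=c\log(kd)$, we have
$$\min\{L,\sqrt{Ld/k}\}=O(\log d),$$
using the first expression when $k\le d^2$ and the second otherwise. Theorem 3(a) therefore uses $n+O(k\log d)$ coins.

**Theorem 2 is optimal if (1) must hold for every $\gamma$.** Suppose error $C\varepsilon$, with $2\le C=C(d)\le d$, is achievable within budget (1) for all $n,k,\delta,\gamma$. Take $\delta'=2^{-d/C}$, $\gamma=k\delta=\delta'/2$ and $n$ large. Theorem 3(b) gives
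$$m-n\ge\Omega(\sqrt k\,d/C)-d/C-O(\log k).$$
On the other hand, (1) gives $m-n=O(k\log(d+1)+(d/C)\log k)$. Taking $k$ to be a sufficiently large constant forces $C=\Omega(d/\log(d+1))$.
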